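# Chiral de Rham complex of a K3 surface and the Mathieu group

Claude

*Autonomous unpublished manuscript*

Let $X$ be a complex K3 surface and let $V_X=H^*(X;\Omega^{ch}_X)$ be the cohomology of its chiral de Rham complex [MSV]. This vertex algebra contains the $N=4$ superconformal algebra. Song [S2] and Wendland [W] showed that its massive $N=4$ multiplicity spaces have the dimensions of the $M_{24}$-modules predicted by Mathieu moonshine [EOT]. Accordingly, $V_X$ was proposed in [W] as the home of that moonshine. These works determine the $N=4$ content of $V_X$. They leave open what the product is, and whether $M_{24}$ can act compatibly with it. We answer both questions. The note has three parts.

In the first part we put the chiral Poincaré duality of [MS2] in the form that we need.

In the second part we compute the vertex algebra $V_X$ and its $N=4$ automorphisms (II.3.3, II.3.4). The product amounts to a quadratic form on a $20$-dimensional space together with a symplectic form on each massive multiplicity space.

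In the third part we show that $M_{24}$ acts on $V_X$ by automorphisms, the massive multiplicity spaces being the moonshine modules. We then construct a slightly larger vertex algebra $\mathbb M$, with $N=4$ symmetry of central charge $6$, on which the traces of $M_{24}$ are exactly the twining genera for all conjugacy classes. For each $X$, the algebra $V_X$ is the cohomology of $\mathbb M$ with respect to an odd derivation. This can be arranged equivariantly for any finite symplectic group of $X$ (III.2.3).

The existence of the moonshine modules as abstract representations is Gannon's theorem [G]. We use it and do not reprove it. Like $V_X$, the algebra $\mathbb M$ is not simple.

## Part I: Duality

### § 1. Recollections on the chiral de Rham complex

**1.1.** All vertex algebras are superalgebras. The parity of $u$ is denoted by $\tilde u$, and $u(z)=\sum u_{(n)}z^{-n-1}$. We will use the Borcherds identity

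$$\sum_{j\ge0}\binom sj(a_{(r+j)}u)_{(s+k-j)}=\sum_{j\ge0}(-1)^j\binom rj\Big(a_{(r+s-j)}u_{(k+j)}-(-1)^{r+\tilde a\tilde u}u_{(r+k-j)}a_{(s+j)}\Big)\tag{1.1.1}$$

and skew symmetry

$$u(z)v=(-1)^{\tilde u\tilde v}e^{z\partial}v(-z)u.\tag{1.1.2}$$

**1.2.** Over a coordinate chart $U\subset X$, the sheaf $\Omega^{ch}_X$ is generated by functions, even fields $b^s,a^s$ and odd fields $\phi^s,\psi^s$ $(s=1,2)$. The nonzero brackets of modes are

$$[a^s_m,b^t_n]=[\phi^s_m,\psi^t_n]=\delta_{st}\delta_{m,-n}.$$

A section is a sum of expressions $x\alpha$. Here $\alpha\in\Omega^\bullet(U)$, with $\phi^s_0=db^s$, and $x$ is a monomial in the modes $a^s_{-n},b^s_{-n},\phi^s_{-n},\psi^s_{-n}$, $n\ge1$.

Under a change of coordinates:

- $b$ goes to a function of $b$;
- $\phi$ and $\psi$ transform linearly, with functions of $b$ as coefficients;
- $a$ goes to a normally ordered sum of terms $a\,f(b)$ and $f(b)\phi\psi$.

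The sheaf is graded, $\Omega^{ch}_X=\oplus\,\Omega^{ch,p}_i$, by the weight $i\ge0$ and the fermionic charge $p$. We have $\Omega^{ch,p}_0=\Omega^p_X$. The weight is given by a global Virasoro field, to be denoted $L^t$. For all this see [MSV].

The cup product makes

$$V_X=H^0\oplus H^1\oplus H^2,\qquad H^j=\oplus_{i,p}\,H^j(X;\Omega^{ch,p}_i),$$

a vertex algebra. The parity of $H^j(X;\Omega^{ch,p}_i)$ is $j+p$.

**1.3.** A holomorphic symplectic form $\sigma$ determines eight global sections which generate an $N=4$ superconformal algebra of central charge $6$, cf. [BHS], [S1]. They are a Virasoro vector $L$, four odd vectors of weight $3/2$, and three currents of $\widehat{sl}_2$ at level $1$. The currents include $\sigma$ and the fermionic current $J$. On $\Omega^{ch,p}_i$ we have

$$J_0=p,\qquad L_0=h:=i+p/2.$$

The eigenspaces of $L_0$ in $V_X$ are finite dimensional, and $h\ge0$. The eigenspace $h=0$ is $H^*(X;\mathcal O_X)$.

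**Theorem** (Song, [S1]). *$H^0$ is the simple $N=4$ vertex algebra of central charge $6$.*

We denote this algebra by $\mathcal N$.

Since $\sigma_{(-1)}\sigma=\sigma\wedge\sigma=0$, all $\mathcal N$-subquotients of $V_X$ are integrable over $\widehat{sl}_2$. Hence their weight multiplicities are invariant under the affine reflection

$$(h,p)\mapsto(h+1-p,\;2-p),\qquad\text{that is,}\qquad(i,p)\mapsto(i,2-p).\tag{1.3.1}$$

### § 2. Nondegeneracy of the product

**2.1.** In a chart, assign degrees as follows:

- $+1$ to the nonzero modes of $a$ and $\psi$;
- $-1$ to the nonzero modes of $b$ and $\phi$;
- $0$ to the zero modes and to $\Omega^\bullet(U)$.

Let $F_\nu$ be the span of the sections of degree $\le\nu$.

Consider a change of coordinates. By 1.2, the nonzero modes of the new $b,\phi$ lower the degree by at least one, and their zero modes do not raise it. The modes of the new $a,\psi$ raise it by at most one. So $F_\nu$ does not depend on the chart.

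We get a finite filtration of each $\Omega^{ch,p}_i$. The zero mode of a function $f$ acts on the graded pieces as multiplication by $f$. This makes them locally free $\mathcal O_X$-modules of finite rank.

**2.2.** Define a $\mathbb C$-bilinear pairing of sheaves $B:\Omega^{ch,p}_i\times\Omega^{ch,2-p}_i\to\Omega^2_X$ by

$$B(u,v)=(-1)^i\sum_{k\ge0}\frac1{k!}\big((L^t_1)^ku\big)_{(2i-1-k)}v.\tag{2.2.1}$$

**Lemma.** *$B(F_\nu,F_{\nu'})=0$ if $\nu+\nu'<0$. The induced pairing $gr_\nu\times gr_{-\nu}\to\Omega^2_X$ is $\mathcal O_X$-bilinear and perfect.*

**Proof.** Since $B$ is a bidifferential operator, we may assume that the coefficients are polynomial. We have $B(u,v)=\eta(u_{(-1)})v$, where $\eta$ is the standard antiinvolution on Fourier modes, [FHL], 5.2. It sends

$$b_n,\ \phi_n,\ a_n,\ \psi_n\quad\text{to}\quad b_{-n},\ \phi_{-n},\ -a_{-n},\ -\psi_{-n},$$

and on modes of composite fields it is computed termwise, [MS1], II.2.1–2.4.

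Let $u=x^1_{-n_1}\cdots x^r_{-n_r}\alpha$, with $\sum n_j=i$. Then $u_{(-1)}$ is a sum of normally ordered products of modes $x^j_{m_j}$ and of modes coming from $\alpha(z)$. In each product the indices add up to $-i$. For each $j$ we have $m_j\le-n_j$ or $m_j\ge0$, and $m_j=0$ occurs only if $x^j$ is one of $a,\psi$.

If a product contains a positive mode, its image under $\eta$ has a negative mode on the left. Such a term contributes nothing in weight $0$.

Of the remaining products, those with no $m_j=0$ have $m_j=-n_j$ for all $j$, and $\alpha(z)$ enters them through zero modes only. All the others have degree less than $\deg u$. Therefore

$$B(u,v)=\pm\,\alpha\wedge\big(x^r_{n_r}\cdots x^1_{n_1}v\big)+\big(\text{terms of degree}<\deg u+\deg v\big).$$

Since $\Omega^2_X$ has degree $0$, the first claim follows. If $\deg u+\deg v=0$, only the first term survives.

Let $v=x'\alpha'$. The first term is a nonzero multiple of $\alpha\wedge\alpha'$ if $x'$ is obtained from $x^1_{-n_1}\cdots x^r_{-n_r}$ by the exchange $a\leftrightarrow b$, $\phi\leftrightarrow\psi$. Otherwise it is zero. This gives the second claim. ∎

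**2.3. Corollary** (cf. [MS2]).

(a) *$\dim H^j(X;\Omega^{ch,p}_i)=\dim H^{2-j}(X;\Omega^{ch,2-p}_i)$.*

(b) *If $v\in H^1$ and $u(z)v=0$ for all $u\in H^1$, then $v=0$.*

**Proof.** By the lemma, $B$ defines pairings

$$H^j(X;F_\nu)\times H^{2-j}(X;\Omega^{ch,2-p}_i/F_{-\nu-1})\to H^2(X;\Omega^2_X)=\mathbb C.$$

They are compatible, up to sign, with the long exact sequences. Serre duality for the graded pieces and the five lemma show, by induction on $\nu$, that they are perfect.

For large $\nu$ this gives (a). It also gives (b), since (2.2.1) expresses the pairing through products in $V_X$. ∎

## Part II: Calculation of the vertex algebra $V_X$

In § 1 we decompose $V_X$ as an $\mathcal N$-module. The constituents were found in [S2], [W]. We include an argument because we need a direct sum, and not only a filtration. In § 2 we bound the space of possible products. The answer is in § 3.

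### § 1. The module structure

**1.1.** Let $L(h,p)$ be the irreducible highest weight module over the Neveu–Schwarz $N=4$ Lie superalgebra at $c=6$, with $L_0=h$ and $J_0=p$ on the highest vector. Thus $\mathcal N=L(0,0)$. Set

$$M_0=L(1/2,1),\qquad M_n=L(n,0)\quad(n\ge1).$$

We give a vector of charge $p$ in $M_n$ the parity $p+1$, as in $H^1$. The lowest $L_0$-eigenspace of a module will be called its *top*.

**Lemma.** *Each irreducible subquotient of $H^1$ is one of the $M_n$.*

**Proof.** Such a subquotient is $L(h,p)$ with $p\in\mathbb Z_{\ge0}$. By (I.1.3.1) we have $p\le1$.

If $p=0$, then $h$ is a nonnegative integer, and $h\ne0$ since $H^1(X;\mathcal O_X)=0$.

Let $p=1$, let $v$ be the highest vector, and let $G^+$ be an odd generator of charge $1$. The vector $G^+_{-1/2}v$ has weight $(h+1/2,2)$. Its reflection $(h-1/2,0)$ does not occur in the module, so $G^+_{-1/2}v=0$. The bracket of $G^+_{-1/2}$ with the conjugate mode is a nonzero multiple of $L_0-J_0/2$. Hence $h=1/2$. ∎

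**1.2.** For a highest weight $(h,p)$, put $x=p+1$ and $D=8h-x^2$. We need the determinant formula for $N=4$ Verma modules, [KW], 8.4. At $c=6$ its factors, with the corresponding shifts of highest weight, are as follows.

| factor | range | shifted $(h,x)$ | shifted $D$ |
|---|---|---|---|
| $D+(2m+n)^2$ | $m,n\in\mathbb Z_{\ge1}$ | $(h+mn,\;x)$ | $-(2m-n)^2$ |
| $D+(x\mp4m)^2$ | $m\in\frac12+\mathbb Z_{\ge0}$ | $(h+m,\;x\pm1)$ | $-(x\mp4m\pm1)^2$ |
| $2m\pm x-n$ | $n\in\mathbb Z_{\ge1}$, $\pm\alpha+m\delta$ a positive root of $\widehat{sl}_2$ | $(h+mn,\;x\mp2n)$ | $D$ |

The last column is computed on the zero set of the factor.

By the usual argument with the Jantzen filtration, the highest weight of each irreducible subquotient of a Verma module is reached by a chain of these shifts. Each shift either preserves $D$ or connects two nonpositive values of $D$. Now

$$D(M_0)=0,\qquad D(M_n)=8n-1>0\quad(n\ge1).$$

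So no two distinct $M_n$ are connected by a chain. We conclude:

(a) *A highest weight module all of whose irreducible subquotients are among the $M_n$ is irreducible.*

**1.3. Proposition.** *Let $\epsilon$ span $H^2(X;\mathcal O_X)$. Then*

$$H^1=\bigoplus_{n\ge0}K_n(X)\otimes M_n,\qquad H^2=\mathcal N\epsilon\cong\mathcal N,\tag{1.3.1}$$

*where the spaces $K_n(X)=\mathrm{Hom}_{\mathcal N}(M_n,H^1)$ are finite dimensional and purely even.*

**Proof.** Consider an extension $0\to M_m\to E\to M_n\to0$ on which $L_0$ and $J_0$ are diagonalizable. Suppose first that $m\ge n$. Lift the highest vector of $M_n$ to an $sl_2$-highest weight vector of $E$. This lift lies in the top of $E$, so it generates a highest weight module. By 1.2 (a) the extension splits. For $m<n$, apply this to the contragredient extension.

A finitely generated submodule of $H^1$ has a finite filtration with highest weight quotients. These quotients are irreducible by 1.1 and 1.2 (a). So the submodule is semisimple, and therefore $H^1$ is semisimple.

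The submodule $\mathcal N\epsilon\subset H^2$ is a highest weight module which maps onto $L(0,0)=\mathcal N$. By I.2.3 (a) and (I.1.3.1), the modules $H^2$ and $H^0=\mathcal N$ have the same weight multiplicities. Hence $H^2=\mathcal N\epsilon\cong\mathcal N$. ∎

**1.4.** For a module $M$ and an even endomorphism $g$ of $M$, set

$$Z(M;g)=\operatorname{str}_M\big(g\,y^{J_0-1}q^{L_0-J_0/2}\big).$$

Put $ch_{\mathcal N}=Z(\mathcal N;1)$ and $ch_n=Z(M_n;1)$. Up to sign, these are the Ramond characters of [ET]; see also [KMP]. They begin with

$$ch_{\mathcal N}=y+y^{-1}+O(q),\qquad ch_0=1+O(q),\qquad ch_n=(2-y-y^{-1})q^n+O(q^{n+1})\quad(n\ge1).$$

In particular, the coefficients of an expansion in these series are unique.

The series $Z(V_X;1)$ is the elliptic genus of $X$, [BL]. Its expansion, [EOT], is

$$2\,ch_{\mathcal N}+20\,ch_0+\sum_{n\ge1}A_n\,ch_n,$$

with positive integers $A_n=90,\,462,\,1540,\dots$ Comparing with (1.3.1), we get

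$$\dim K_0(X)=20,\qquad\dim K_n(X)=A_n\quad(n\ge1).\tag{1.4.1}$$

### § 2. Two-point functions

**2.1.** By a *product* $M_m\times M_n\to\mathcal N$ we mean an even intertwining operator

$$u\otimes v\mapsto\mathcal Y(u,z)v=\sum_k u_{(k)}v\,z^{-k-1}\in\mathcal N((z)).$$

Thus it is compatible with $\partial=L_{-1}$ and satisfies (I.1.1.1) for all $a\in\mathcal N$.

Let $\langle w\rangle$ denote the coefficient of the vacuum in $w\in\mathcal N$. For $u,v$ of weights $h,h'$ we have

$$\langle\mathcal Y(u,z)v\rangle=\beta(u,v)\,z^{-h-h'},$$

where $\beta$ is a bilinear form.

**Lemma.** *A product is determined by the restriction of $\beta$ to the tops. This restriction is $sl_2$-invariant, and it vanishes if $m\ne n$.*

This is the familiar calculation of coinvariants for two points on $\mathbb{CP}^1$, cf. [MS1], II.1.7, and [FHL].

**Proof.** The coefficients $u_{(k)}v$ span a submodule of $\mathcal N$. If $\beta=0$, this submodule does not contain the vacuum, so it is zero by simplicity. Thus $\beta$ determines $\mathcal Y$.

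Let $a$ be one of the eight generators, of weight $\Delta$. We claim that $\langle a_{(l)}w\rangle=0$ for all $w\in\mathcal N$ and $l\le2\Delta-2$. Indeed, only $w$ of weight $\le\Delta-1$ can contribute. So $w$ is either the vacuum, or a current with $a=L$ and $l=2$. In both cases the result is zero.

Apply (I.1.1.1) to $v$, with $r+s=2\Delta-2$, and take the coefficient of the vacuum. Put $\mu=r-\Delta+1$, so that $a_{(r)}=a_\mu$ and $a_{(s)}=a_{-\mu}$. We get

$$\sum_{j\ge0}\binom sj\beta(a_{\mu+j}u,v)=-(-1)^{r+\tilde a\tilde u}\sum_{j\ge0}(-1)^j\binom rj\beta(u,a_{-\mu+j}v).\tag{2.1.1}$$

For $\mu<0$, this expresses $\beta(a_\mu u,v)$ through values of $\beta$ whose first argument has smaller weight. So $\beta$ is determined by its values with $u$ in the top.

For such $u$ and $\mu>0$, the left hand side vanishes. Then (2.1.1) lowers the weight of the second argument in the same way. So $\beta$ is determined by its values on the tops.

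Finally, take $u,v$ in the tops and $\mu=0$. For the currents, (2.1.1) is $sl_2$-invariance. For $a=L$ it reads $(h-h')\beta(u,v)=0$. The tops of distinct $M_n$ have distinct weights, so the last claim follows. ∎

**2.2.** The top of $M_0$ is the doublet of $sl_2$, and the top of $M_n$, $n\ge1$, is the trivial module. So the space of products $M_n\times M_n\to\mathcal N$ is at most one-dimensional.

Apply this to the multiplication $H^1\times H^1\to H^2=\mathcal N\epsilon$. Distinct summands of $H^1$ in (1.3.1) multiply to zero, and on the $n$-th summand

$$(k\otimes u)(z)(k'\otimes v)=\omega_n(k,k')\;\big(\mathcal Y_n(u,z)v\big)\epsilon.\tag{2.2.1}$$

Here $\mathcal Y_n$ spans the space of products, and $\omega_n$ is a bilinear form on $K_n(X)$. By I.2.3 (b), $\mathcal Y_n\ne0$ and $\omega_n$ is nondegenerate. We fix the $\mathcal Y_n$ once and for all.

Put $s_0=1$, and $s_n=-1$ for $n\ge1$.

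**Lemma.** *We have $\omega_n(k,k')=s_n\omega_n(k',k)$, and*

$$\mathcal Y_n(u,z)v=s_n(-1)^{\tilde u\tilde v}e^{z\partial}\mathcal Y_n(v,-z)u.\tag{2.2.2}$$

**Proof.** Let $u,v$ lie in the top, of weight $h$. Take the coefficient of $\epsilon$ in (I.1.1.2). The factor $e^{z\partial}$ does not affect it, and we get

$$\omega_n(k,k')\beta(u,v)=(-1)^{\tilde u\tilde v+2h}\,\omega_n(k',k)\beta(v,u).$$

For $n=0$, the vectors $u,v$ are even, $2h=1$, and $\beta$ is skew on the doublet. So $\omega_0$ is symmetric.

For $n\ge1$, take $u=v$. This vector is odd and $2h$ is even. So $\omega_n$ is skew.

Now (2.2.2) follows from (I.1.1.2) and (2.2.1). ∎

### § 3. The algebras $V(K)$

**3.1.** Let us call a *quadratic datum* a sequence $K=(K_n,\omega_n)_{n\ge0}$ of finite dimensional super vector spaces with even nondegenerate bilinear forms such that

$$\omega_n(k,k')=s_n(-1)^{\tilde k\tilde k'}\omega_n(k',k).$$

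Consider the $\mathcal N$-module

$$V(K)=\mathcal N\ \oplus\ \bigoplus_{n\ge0}K_n\otimes M_n\ \oplus\ \mathcal N\epsilon,\tag{3.1.1}$$

where $\mathcal N$ acts on $K_n\otimes M_n$ by the sign rule. Give the three summands the degrees $0,1,2$.

Define $a(z)w$, for $a\in\mathcal N$, by the module structure, and define $w(z)a$ by (I.1.1.2). On $K_n\otimes M_n$ set

$$(k\otimes u)(z)(k'\otimes v)=(-1)^{\tilde u\tilde k'}\omega_n(k,k')\;\big(\mathcal Y_n(u,z)v\big)\epsilon.\tag{3.1.2}$$

Set all other products equal to zero.

**3.2. Lemma.** *$V(K)$ is a vertex algebra.*

**Proof.** The vacuum and translation axioms are clear. Skew symmetry for (3.1.2) follows from (2.2.2) and the symmetry of $\omega_n$. For the other products it holds by construction.

Given these properties, the Borcherds identity for one ordering of three vectors implies it for all orderings, [FHL], 2.7. So we may arrange the three degrees in increasing order. There are three cases.

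- For degrees $(0,0,*)$, the identity says that $V(K)$ is an $\mathcal N$-module.
- For degrees $(0,1,1)$, it says that the $\mathcal Y_n$ are intertwining operators.
- In all other cases the total degree is at least $3$, and every term vanishes. ∎

Putting together 1.3, (1.4.1) and 2.2, we get

**3.3. Theorem.** *For each K3 surface $X$, the vertex algebra $V_X$ is isomorphic to $V(K(X))$. Here $K_0(X)$ is an even quadratic space of dimension $20$, and $K_n(X)$, $n\ge1$, is an even symplectic space of dimension $A_n$.*

**3.4.** Call an automorphism of $V(K)$ an *$N=4$ automorphism* if it is the identity on $\mathcal N$.

**Corollary.** *The $N=4$ automorphisms of $V(K)$ correspond to the sequences $(\lambda,g_0,g_1,\dots)$, where $\lambda\in\mathbb C^*$ and $g_n$ is an even linear automorphism of $K_n$ which multiplies $\omega_n$ by $\lambda$. In particular, the $N=4$ automorphisms of $V_X$ fixing $\epsilon$ form the group*

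$$O(20,\mathbb C)\times\prod_{n\ge1}Sp(A_n,\mathbb C).$$

**Proof.** An $N=4$ automorphism preserves the $\mathcal N$-isotypic components. By Schur's lemma it acts on $K_n\otimes M_n$ as $g_n\otimes1$. It preserves the algebra $\mathbb C[\epsilon]/(\epsilon^2)$ of vectors of weight zero, so it sends $\epsilon$ to $\lambda\epsilon$. By (3.1.2), a map of this form is multiplicative if and only if each $g_n$ multiplies $\omega_n$ by $\lambda$. ∎

For such an automorphism $g$,

$$Z(V(K);g)=(1+\lambda)\,ch_{\mathcal N}+\sum_{n\ge0}\operatorname{str}(g_n)\,ch_n.\tag{3.4.1}$$

## Part III: The Mathieu group

### § 1. Action on $V_X$

**1.1.** Let $\mathbb C^{24}$ be the permutation module of $M_{24}$, with its standard symmetric form $(\ ,\ )$ and its character $\chi$. Mathieu moonshine attaches to each $g\in M_{24}$ a weak Jacobi form $\varphi_g$, the *twining genus*, [C], [GHV1], [EH]. We need two known results.

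(a) (Gannon, [G], Theorems A and B.) *There are $M_{24}$-modules $H_n$, $n\ge1$, such that for all $g$*

$$\varphi_g=2\,ch_{\mathcal N}+(\chi(g)-4)\,ch_0+\sum_{n\ge1}\operatorname{tr}_{H_n}(g)\,ch_n.\tag{1.1.1}$$

*In each $H_n$, the self-dual irreducible modules have even multiplicity, and dual irreducible modules have equal multiplicities.*

Thus $\dim H_n=A_n$, and $H_n\cong E_n\oplus E_n^*$ for some module $E_n$. So $H_n$ carries an invariant symplectic form. We fix one.

(b) (Mukai [Mu]; Creutzig and Höhn [CH]; see also [S2].) *A finite group $G$ of symplectic automorphisms of $X$ embeds in $M_{23}\subset M_{24}$ as a subgroup with at least five orbits on the $24$ points. Under this embedding, the equivariant elliptic genus $Z(V_X;g)$ equals $\varphi_g$ for all $g\in G$.*

Such a group preserves $\sigma$. Hence it acts on $V_X$ by $N=4$ automorphisms fixing $\epsilon$.

**1.2.** We will also use a standard fact.

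(a) *Let $\omega,\omega'$ be nondegenerate invariant forms on a finite dimensional complex $G$-module, both symmetric or both skew. Then a $G$-automorphism takes one to the other.*

Indeed, $\omega'(x,y)=\omega(Tx,y)$, where $T$ is invertible, is self-adjoint for $\omega$, and commutes with $G$. Take a square root of $T$ which is a polynomial in $T$.

**1.3. Theorem.** *Let $X$ be any K3 surface.*

(a) *$M_{24}$ acts faithfully on $V_X$ by $N=4$ automorphisms, in such a way that $K_n(X)\cong H_n$ for all $n\ge1$. This action is unique up to conjugation.*

(b) *A subgroup $G\subset M_{24}$ admits an action on $V_X$ by $N=4$ automorphisms with $Z(V_X;g)=\varphi_g$ for all $g\in G$ if and only if $G$ has at least four orbits on the $24$ points.*

**Proof.** (a) Identify $K_n(X)$ with $H_n$ as symplectic spaces, let $M_{24}$ act trivially on $K_0(X)$ and on $\epsilon$, and apply II.3.4. The action is faithful because $H_1$, the sum of the two irreducible modules of dimension $45$, is faithful.

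Since $M_{24}$ has no nontrivial representation of dimension less than $23$, every action is trivial on $K_0(X)$ and on $\epsilon$. Uniqueness now follows from 1.2 (a).

(b) Suppose that the action exists. Comparing (II.3.4.1) with (1.1.1), we see that $\chi-4$ is the character of the $G$-module $K_0(X)$. So the trivial module occurs in $\mathbb C^{24}$ at least four times.

Conversely, suppose that $G$ has at least four orbits. Choose a nondegenerate four-dimensional subspace $P\subset(\mathbb C^{24})^G$. Identify $K_0(X)$ with $P^\perp$, and $K_n(X)$ with $H_n$ for $n\ge1$, preserving the forms. Then apply II.3.4 and (II.3.4.1). ∎

**1.4. Remarks.** By II.3.4, the evenness in 1.1 (a) is necessary as well as sufficient for 1.3 (a). So it is exactly the condition for the moonshine modules to be compatible with the product of $V_X$.

The necessity of four orbits in 1.3 (b) is the well-known obstruction coming from the massless states, cf. [GHV2], [CH]. In particular, the action in 1.3 (a) has the traces $\varphi_g+(24-\chi(g))\,ch_0$. We now remove this discrepancy.

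### § 2. The vertex algebra $\mathbb M$

**2.1.** Let $S$ be a purely odd space with basis $e_1,e_2,f_1,f_2$. Equip it with the skew form whose only nonzero values on this basis are

$$\omega(e_i,f_i)=-\omega(f_i,e_i)=1.$$

Let $M_{24}$ act trivially on $S$. The spaces

$$K_0=\mathbb C^{24}\oplus S\quad(\text{orthogonal sum}),\qquad K_n=H_n\quad(n\ge1)$$

form a quadratic datum with an action of $M_{24}$. Set

$$\mathbb M=V(K).$$

**2.2.** Let $U\subset\mathbb C^{24}$ be an isotropic plane with a basis $u_1,u_2$. Define an odd operator $Q$ on $K_0$ by

$$Qe_i=u_i,\qquad Qf_i=0,\qquad Qx=(x,u_1)f_1+(x,u_2)f_2\quad(x\in\mathbb C^{24}).\tag{2.2.1}$$

Since $U$ is isotropic, $Q^2=0$. Further,

$$\omega_0(Qk,k')+(-1)^{\tilde k}\omega_0(k,Qk')=0.\tag{2.2.2}$$

Indeed, both terms vanish unless one argument is some $e_i$ and the other is some $x\in\mathbb C^{24}$. In that case they are $(x,u_i)$ and $-(x,u_i)$.

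Let $Q_U$ act on $K_0\otimes M_0$ as $Q\otimes1$, and on the other summands of $\mathbb M$ by zero. It supercommutes with $\mathcal N$. By (2.2.2) it satisfies the Leibniz rule for the product (II.3.1.2). So $Q_U$ is an odd derivation of $\mathbb M$ with square zero. It commutes with the pointwise stabilizer of $U$ in $M_{24}$.

Passing to its cohomology is an instance of the Duflo–Serganova functor [DS], here for $\mathfrak{osp}(24|4)$.

**2.3. Theorem.**

(a) *$\mathbb M$ is a conformal vertex algebra with $N=4$ symmetry of central charge $6$ and with finite dimensional weight spaces. The group $M_{24}$ acts on it faithfully by $N=4$ automorphisms, and*

$$Z(\mathbb M;g)=\varphi_g\qquad\text{for all }g\in M_{24}.$$

(b) *For each isotropic plane $U$ and each K3 surface $X$, there is an isomorphism of vertex algebras*

$$H(\mathbb M,Q_U)\cong H^*(X;\Omega^{ch}_X)$$

*which is the identity on $\mathcal N$.*

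(c) *Let $G$ be a finite group of symplectic automorphisms of $X$, embedded in $M_{24}$ as in 1.1 (b). Then $G$ fixes some isotropic plane $U$ pointwise. For each such $U$, the isomorphism in (b) can be chosen $G$-equivariant.*

**Proof.** Claim (a) follows from II.3.2, II.3.4 and (1.1.1), since the supertrace of $g$ on $K_0$ is $\chi(g)-4$.

By (2.2.1),

$$\operatorname{Ker}Q=U^\perp\oplus\langle f_1,f_2\rangle,\qquad\operatorname{Im}Q=U\oplus\langle f_1,f_2\rangle.$$

Hence $H(\mathbb M,Q_U)=V(K')$, where $K'_0=U^\perp/U$ and $K'_n=H_n$ for $n\ge1$. The first space is an even nondegenerate quadratic space of dimension $20$. The others are even symplectic spaces of dimension $A_n$. So $K'\cong K(X)$, and (b) follows from II.3.3.

In (c), the space $(\mathbb C^{24})^G$ is nondegenerate and has dimension at least $5$. It therefore contains an isotropic plane $U$. The group $G$ acts trivially on $U$ and on $\mathbb C^{24}/U^\perp\cong U^*$. So its character on $K'_0$ is $\chi-4$.

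By 1.1 (b), (1.1.1), (II.3.4.1) and the uniqueness of expansions in II.1.4, the $G$-modules $K'_n$ and $K_n(X)$ have the same character for every $n\ge0$. By 1.2 (a) there are $G$-equivariant isometries $K'_n\to K_n(X)$. These induce the required isomorphism. ∎

Thus a single action of $M_{24}$ on a single vertex algebra induces the geometric action of every finite symplectic group of every K3 surface. The idea that the symmetries of different K3 surfaces should be assembled into $M_{24}$ is due to Taormina and Wendland, [TW].

**2.4.** The algebra $\mathbb M$ is the smallest one of its kind.

**Proposition.** *Let $K'$ be a quadratic datum. Suppose that $M_{24}$ acts on $V(K')$ by $N=4$ automorphisms, with $Z(V(K');g)=\varphi_g$ for all $g$. Then there is an equivariant embedding $\mathbb M\hookrightarrow V(K')$ which is the identity on $\mathcal N$.*

**Proof.** The group $M_{24}$ is perfect, so it fixes $\epsilon$ and preserves the forms. By (II.3.4.1), the supercharacters of $K'_n$ and $K_n$ coincide. It suffices to embed each $K_n$ in $K'_n$ equivariantly and isometrically.

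Let $n\ge1$. Each irreducible module occurs in the even part of $K'_n$ at least as often as in $H_n$. All self-dual irreducible modules of $M_{24}$ are orthogonal, so their multiplicity spaces in this even part are symplectic. These spaces contain symplectic subspaces of every smaller even dimension. For a pair of distinct dual irreducible modules, the two multiplicity spaces are dual to each other, and we choose perfectly paired subspaces of the required dimension. This gives a nondegenerate submodule isomorphic to $H_n$.

Let $n=0$. We have $\mathbb C^{24}=\mathbb C\oplus R$, with $R$ irreducible of dimension $23$. So the supercharacter of $K'_0$ is $\chi_R-3$. The even part of $K'_0$ therefore contains $R$, and it contains a nondegenerate copy of $R$ since the multiplicity space is a nondegenerate quadratic space.

Let $d$ be the dimension of the space of even invariants in $K'_0$. The odd invariants form a symplectic space of dimension $d+3$. Hence $d$ is odd, and so $d\ge1$. The invariants therefore contain a nondegenerate even line and a nondegenerate odd space of dimension $4$. Together with $R$, these give a nondegenerate submodule isomorphic to $K_0$.

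By 1.2 (a), all these isomorphisms can be chosen isometric. ∎
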